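\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Discrepancy of Sums of Two Arithmetic Progressions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Consider the hypergraph on $[N]=\{1,\dots,N\}$ whose hyperedges are
  the sets $(A_{1}+A_{2})\cap[N]$, where $A_{1}$ and $A_{2}$ are
  arithmetic progressions. A random coloring shows that its discrepancy
  is $O((N\log N)^{1/2})$. Hebbinghaus (2007) proved the lower bound
  $\Omega(N^{1/2})$ by Fourier analysis. We give a short elementary
  proof of this bound. The set of $x\in[N]$ for which $\alpha x+\beta$
  has fractional part below $\frac12$ is always a hyperedge, and for
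  random $\alpha$ and $\beta$ its imbalance has variance $N/4$ under
  every coloring. This also improves the constant in the lower bound
  from $1/1200$ to $1/2$.
\end{abstract}

\section{Introduction}
Let ${\mathcal H}=(V,{\mathcal E})$ be a finite hypergraph. A coloring
is a map $\chi\colon V\to\{-1,1\}$, and for $E\subseteq V$ we write
$\chi(E):=\sum_{x\in E}\chi(x)$. The discrepancy
$$\disc({\mathcal H}):=\min_{\chi}\max_{E\in{\mathcal E}}|\chi(E)|$$
measures how evenly a single coloring can split all hyperedges.

The classical example has vertex set $[N]=\{1,\dots,N\}$, and its
hyperedges are the arithmetic progressions
$$A_{a,\delta,L}:=\{a,a+\delta,\dots,a+(L-1)\delta\}$$
contained in $[N]$. Roth~\cite{roth} showed in 1964 that its
discrepancy is $\Omega(N^{1/4})$. Beck~\cite{beck} matched this in 1981
up to a power of $\log N$, which Matou\v{s}ek and Spencer~\cite{ms96}
removed in 1996. For progressions modulo a prime $p$ the order is
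$p^{1/2}$. Here the lower bound is due to Hebbinghaus and
Srivastav~\cite{hs} and the upper bound to Fox, Xu and Zhou~\cite{fxz}.

Hebbinghaus~\cite{h04} introduced the hypergraph
${\mathcal H}_{kAP}=([N],{\mathcal E}_{kAP})$ of sums of $k$ arithmetic
progressions, where\footnote{This is the definition in~\cite{h07},
  where $\cap$ is misprinted as $\cup$. The proof given there also uses
  sums that extend beyond $[N]$.}
$${\mathcal E}_{kAP}:=\bigl\{(A_{a_{1},\delta_{1},L_{1}}+\dots+A_{a_{k},\delta_{k},L_{k}})\cap[N]
\bigm| a_{i}\in\mathbb{Z},\ \delta_{i},L_{i}\in[N]\bigr\},$$
and proved that its discrepancy is $\Omega(N^{k/(2k+2)})$.
P\v{r}\'{i}v\v{e}tiv\'{y}~\cite{p06} obtained $\Omega(N^{1/2})$ for
$k\geq 3$, and Hebbinghaus~\cite{h07} then reached the same order for
$k=2$. We reprove his theorem in the following explicit form.

\begin{theo}\label{MainTheo}
  For every $N\in\mathbb{N}$,
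  \begin{itemize}
  \item[(i)] $\disc({\mathcal H}_{2AP})\geq\frac12N^{1/2}$,
  \item[(ii)] $\disc({\mathcal H}_{2AP})\leq(2N\ln(8N^{6}))^{1/2}$.
  \end{itemize}
\end{theo}

Part~(ii) follows, as in~\cite{h07}, from a uniformly random coloring.
A nonempty hyperedge is determined by
$\delta_{1},\delta_{2},L_{1},L_{2}\in[N]$ and the integer
$a_{1}+a_{2}\in(-2N(N-1),N]$, so there are at most $2N^{6}$ of them.
Each satisfies Chernoff's bound
$\Pr(|\chi(E)|>t)\leq 2e^{-t^{2}/(2N)}$ \cite[Appendix~A]{as}. For
$t=(2N\ln(8N^{6}))^{1/2}$ these probabilities add up to at most
$\frac12$.

The only earlier proof of the order in~(i) that we know of is the one
in~\cite{h07}. It constructs three families of sums, shows that they
have $O(N)$ members in total, and finds for each frequency, in three
cases, a member with a large Fourier coefficient. We keep the idea,
going back to Roth, of averaging $\chi(E)^{2}$. But we average over
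Bohr sets, for which the mean square is immediate from pairwise
independence. No Fourier transform or counting of hyperedges is then
needed. All that remains is to see that these Bohr sets are hyperedges.

Their connection with progressions is well known. Tao~\cite{tao} and
Chow~\cite{chow} find large sums of two progressions inside such sets.
We need an exact description, and it comes from the structure behind
the three gap theorem of S\'os~\cite{sos} and Sur\'anyi~\cite{sur}; see
\cite{bkpt} for an exposition. If an interval of integers $x$ is sorted
by the fractional part of $\alpha x$, each step is $q$, $-r$ or $q-r$,
where $q$ and $r$ are the denominators of two Farey fractions. We use
only a weak form of this fact and prove it directly.

\section{A Special Family of Sets}
Let $\langle t\rangle$ denote the fractional part of $t$. For
$\alpha,\beta\in[0,1)$ we define the Bohr set
$$B_{\alpha,\beta}:=\{x\in[N]\mid\langle\alpha x+\beta\rangle<\tfrac12\}.$$
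The next lemma is a classical construction of pairwise independent
events; compare Joffe~\cite{joffe}.

\begin{lemma}\label{independence}
  Let $\alpha,\beta$ be independent and uniform in $[0,1)$. Then the
  events $x\in B_{\alpha,\beta}$, for $x\in[N]$, have probability
  $\frac12$ and are pairwise independent.
\end{lemma}
\begin{proof}
  Work modulo $1$. For each fixed $\alpha$ the point
  $\gamma:=\alpha x+\beta$ is uniform, so $\gamma$ is uniform and
  independent of $\alpha$. For an integer $y\neq x$, the point
  $(y-x)\alpha$ is uniform and independent of $\gamma$. Hence so is
  $\gamma+(y-x)\alpha=\alpha y+\beta$.
\end{proof}

\section{Farey Fractions}
The differences of our two progressions are supplied by the following
standard fact.

\begin{lemma}\label{farey}
  For every $\alpha\in[0,1)$ there are $a,b\in\mathbb{Z}$ and
  $q,r\in[N]$ with
  $$\frac aq\leq\alpha\leq\frac br,\qquad bq-ar=1,\qquad q+r>N.$$
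\end{lemma}
\begin{proof}
  The fractions $\frac01$ and $\frac11$ satisfy the first two
  conditions. As long as $q+r\leq N$, replace one of $\frac aq$,
  $\frac br$ by $\frac{a+b}{q+r}$ in such a way that $\alpha$ stays
  between the two. This preserves $bq-ar=1$ and increases $q+r$.
\end{proof}

\section{Proof of the Lower Bound}
The lower bound rests on one observation.

\begin{lemma}[Main Lemma]\label{mainlemma}
  For all $\alpha,\beta\in[0,1)$ we have
  $B_{\alpha,\beta}\in{\mathcal E}_{2AP}$.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{MainTheo}(i)]
  Fix a coloring $\chi$ and choose $\alpha,\beta$ as in
  Lemma~\ref{independence}. Then $\chi(B_{\alpha,\beta})$ is a sum of
  $N$ pairwise independent random variables, each of variance
  $\frac14$. Therefore
  $$\mathbb{E}\bigl[\chi(B_{\alpha,\beta})^{2}\bigr]\geq\Var\chi(B_{\alpha,\beta})=\frac N4.$$
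  So $|\chi(B_{\alpha,\beta})|\geq\frac12N^{1/2}$ for some
  $\alpha,\beta$, and this set is a hyperedge by the Main Lemma.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
  The empty set is a hyperedge, so assume
  $B_{\alpha,\beta}\neq\emptyset$. Take $a,b,q,r$ from
  Lemma~\ref{farey} and put $\sigma:=q\alpha-a\geq0$ and
  $\tau:=b-r\alpha\geq0$. An element $x\in[N]$ lies in
  $B_{\alpha,\beta}$ exactly if $0\leq\alpha x+\beta-m<\frac12$ for
  some integer $m$. Since $bq-ar=1$, the substitution $x=uq-vr$,
  $m=ua-vb$ is a bijection of $\mathbb{Z}^{2}$, and it turns
  $\alpha x-m$ into $u\sigma+v\tau$. Hence
  $B_{\alpha,\beta}=\{uq-vr\mid(u,v)\in S\}$, where $S$ is the finite
  set of all $(u,v)\in\mathbb{Z}^{2}$ with
  \begin{gather}
    uq-vr\in[N],\label{strip}\\
    0\leq u\sigma+v\tau+\beta<\tfrac12.\label{arc}
  \end{gather}

  Raising $u$ while lowering $v$ increases $uq-vr$ by at least
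  $q+r>N$. So by~(\ref{strip}) any two points of $S$ are comparable in
  the coordinatewise order. Thus $S$ has a least point $(u_{0},v_{0})$
  and a greatest point $(u_{1},v_{1})$, and it lies in the rectangle
  $[u_{0},u_{1}]\times[v_{0},v_{1}]$. Condition~(\ref{arc}) holds at
  these two corners. As $\sigma,\tau\geq0$, it holds on the whole
  rectangle. Therefore $S$ consists of all integer points of the
  rectangle that satisfy~(\ref{strip}), which means that
  $$B_{\alpha,\beta}=\bigl(\{uq\mid u_{0}\leq u\leq u_{1}\}+\{-vr\mid v_{0}\leq v\leq v_{1}\}\bigr)\cap[N].$$

  The two progressions have differences $q,r\in[N]$. It remains to
  check that their lengths are at most $N$, that is, that
  $U:=u_{1}-u_{0}$ and $V:=v_{1}-v_{0}$ are less than $N$.
  By~(\ref{arc}) we have $U\sigma+V\tau<1=r\sigma+q\tau$, so $U<r$ or
  $V<q$. By~(\ref{strip}) we have $|Uq-Vr|<N$. If $U<r$, then $U<N$ and
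  $Vr<N+Uq\leq Nr$, so $V<N$ as well. The case $V<q$ is symmetric.
\end{proof}

This completes the proof of Theorem~\ref{MainTheo}.

\begin{remark}
  The sums above may extend far beyond $[N]$, whereas those used
  in~\cite{h07} have diameter less than $N$. The theorem does not ask
  for this property. If it is wanted, the Fourier argument
  of~\cite{h07} can be shortened by working at a single frequency and
  choosing the sum by continued fractions, much as in~\cite{tao,chow}.

  Extend $\chi$ by zero and put $e(t):=e^{2\pi it}$. The function
  $F(\alpha):=\sum_{x}\chi(x)e(\alpha x)$ has mean square $N$, so
  $|F(\alpha)|\geq N^{1/2}$ for some irrational $\alpha$. Let
  $q_{-1}=0$, $q_{0}=1$, $q_{1},\dots$ be the denominators of its
  convergents. Consecutive ones are coprime, and
  $\|q_{k}\alpha\|\leq1/q_{k+1}$, where $\|\cdot\|$ is the distance to
  $\mathbb{Z}$ \cite[Chapter~X]{hw}. Choose three consecutive
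  denominators $q,r,s$ with $qr\leq N<rs$. Then $\|q\alpha\|\leq1/r$
  and $\|r\alpha\|\leq r/N$. Let
  $$E:=\{uq+vr\mid u,v\in\mathbb{Z},\ 0\leq u<\tfrac r3,\ 0\leq v<\tfrac N{3r}\}\subseteq[0,\tfrac{2N}3).$$
  (If $q=0$, then $r=1$ and the first progression is a single point.)
  The listed elements are distinct because $q$ and $r$ are coprime.
  Hence $G:=\sum_{h\in E}e(-\alpha h)$ is the product of a sum over $u$
  and a sum over $v$. The terms of either sum lie on an arc of angle
  less than $2\pi/3$, so $|G|\geq\frac r6\cdot\frac N{6r}=\frac N{36}$.
  The left side of
  $$\sum_{a\in\mathbb{Z}}\chi(a+E)\,e(\alpha a)=F(\alpha)\,G$$
  has at most $5N/3$ nonzero terms. Thus
  $|\chi(a+E)|\geq\frac1{60}N^{1/2}$ for some $a$.
\end{remark}

\end{document}
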